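\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\DQP}{\mathsf{DQP}}
\newcommand{\PDQP}{\mathsf{PDQP}}

\begin{document}

\begin{center}{\Large\bf On a stable coupling of Born distributions with applications to oracle lower bounds for hidden-variable histories}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $\DQP$ be Aaronson's class of problems that can be solved efficiently by inspecting the history of a hidden variable. The original black-box lower bound for this class has an error, and the known repairs change the model. We prove exponential lower bounds in the original model. Relative to a random oracle, $\DQP$ contains neither $\oplus\mathsf P$ nor $\mathsf{PP}$, and relative to some oracle it does not contain $\Sigma_2^{\mathsf P}$. These results hold even if histories may be requested adaptively. With a single request, as in the definition of $\DQP$, there is an oracle relative to which $\mathsf P^{\mathsf{NP}}\not\subseteq\DQP$. The proofs rest on a new hidden-variable theory, whose instability is controlled by the decrease of a potential. We also prove that histories can simulate arbitrary non-collapsing measurements, so that $\PDQP\subseteq\DQP$.
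}

\section{Introduction}

Let $\rho$ be a density matrix and $U$ a unitary operator on $\mathbb C^d$. The commuting projections onto the coordinate axes have the joint distributions
\[
p_i=\rho_{ii},\qquad q_j=(U\rho U^*)_{jj}
\]
before and after $U$ is applied. Quantum mechanics specifies these two Born distributions, but no coupling of them. Following Aaronson \cite{Aar}, a {\it hidden-variable theory} is a rule that assigns to each pair $(\rho,U)$ a nonnegative matrix $P(\rho,U)$ with row sums $p$ and column sums $q$. Such a rule turns a sequence of unitary operators into a Markov chain on basis states. A trajectory of this chain is called a history.

Aaronson asked what can be computed by someone who sees a whole history. He defined the class $\DQP$ by requiring success under every theory that satisfies two axioms, indifference and robustness, and proved that $\mathsf{SZK}\subseteq\DQP\subseteq\mathsf{EXP}$. His evidence that $\DQP$ is not very large was a lower bound for unordered search. Aaronson, Bouland, Fitzsimons, and Lee \cite{ABFL} found an error in its proof. They obtained lower bounds in a modified model and for the class $\PDQP$, in which histories are replaced by non-collapsing measurements. Miloschewsky and Podder \cite{MP} proved further bounds for $\PDQP$, including bounds for parity and majority. For the original model, \cite{AGIMR} reports the inclusion in $\mathsf{EXP}$ as unimproved and the lower bound as unrepaired. Robustness has since been studied by means of matrix scaling \cite{MNRW}. We know of no earlier valid superpolynomial black-box lower bound for $\DQP$, even for parity.

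The difficulty is that one time step may consist of a whole circuit containing oracle queries. Changing one oracle bit hardly changes the quantum state, but it can completely change the block structure of the step, and the hidden variable must respect this structure.

In the first part of the paper (Section~\ref{s:theory}), we construct a robust and indifferent theory that copes with such changes. We favor fine partitions of the basis whose projections almost commute with $U$ on the given state. If a perturbation of $U$ creates new blocks, then the partition can be refined, and a bounded potential decreases. Otherwise the coupling changes little. The argument combines two familiar devices: the energy increment of regularity lemmas \cite{Sze} and the stability of strongly convex minimization \cite{BE}.

In the second part (Section~\ref{s:lower}), we combine this theory with the hybrid argument of \cite{BBBV}. The result is a two-sided lower bound of adversary type, cf.\ \cite{Amb}, from which, together with the potential, we derive the oracle separations. We do not recover the bound for search claimed in \cite{Aar}: search does not satisfy the hypothesis of our adversary bound, and the lowest class that we separate from $\DQP$ is $\mathsf P^{\mathsf{NP}}$.

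Finally, in Section~\ref{s:pdqp}, we prove that $\PDQP\subseteq\DQP$. Non-collapsing measurements of special states were simulated by histories in \cite{Aar,AGIMR}. Here the state is arbitrary.

\section{A stable hidden-variable theory}\label{s:theory}

For $B\subset\{1,\dots,d\}$, let $\Pi_B$ be the corresponding coordinate projection, and put $p(B):=\sum_{i\in B}p_i$. We write $\|\cdot\|_r$ for the entrywise $\ell^r$ norm, and $\|\cdot\|$, $\|\cdot\|_\HS$, $\|\cdot\|_\tr$ for the operator, Hilbert--Schmidt, and trace norms. We assume $d\ge2$, put $\ell:=\log_2d$, and use the convention $0/0=0$.

The axioms of \cite{Aar} are as follows.
\begin{description}
\item[(I)] {\it Indifference}: if $U$ commutes with $\Pi_B$, then $P(\rho,U)_{ij}=0$ whenever exactly one of $i,j$ lies in $B$.
\item[(R)] {\it Robustness}: for each $\alpha>0$ there is $\beta>0$ such that, for all $d$, changing the entries of $\rho$ and $U$ by at most $d^{-\beta}$ changes the entries of $P(\rho,U)$ by at most $d^{-\alpha}$.
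\end{description}

We use two known results. The first is the existence of Aaronson's flow theory \cite{Aar}. This is a theory $F$ that satisfies (R) and
\begin{equation}\label{flow}
F(\rho,U)_{ij}\le|U_{ji}|.
\end{equation}
The second is the uniform convexity inequality \cite{BCL}:
\begin{equation}\label{bcl}
\Big\|\frac{x+y}2\Big\|_r^2+(r-1)\Big\|\frac{x-y}2\Big\|_r^2\le\frac{\|x\|_r^2+\|y\|_r^2}2,\qquad 1<r\le2.
\end{equation}

\begin{theorem}\label{t:stable}
For each $d$, fix $\eps=\eps(d)\in[1/d,1]$. There exist a theory $P$ satisfying {\rm(I)} and {\rm(R)}, numbers $\Phi(\rho,U)\in[0,64\ell^2\eps^{-2}]$, and density matrices $\sigma(\rho,U)$ such that, for any pairs $(\rho,U)$ and $(\rho',U')$ of dimension $d$,
\begin{equation}\label{main}
\|P(\rho,U)-P(\rho',U')\|_1\le\Phi(\rho,U)-\Phi(\rho',U')+73\eps+840\,\ell^2\eps^{-4}\Delta,
\end{equation}
where
\[
\Delta:=\|\rho-\rho'\|_\tr+\|(U-U')\,\sigma(\rho,U)^{1/2}\|_\HS .
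\]
The exponents in {\rm(R)} do not depend on the function $\eps(\cdot)$.
\end{theorem}

Note that $\Delta$ tests $U-U'$ on one state, which does not depend on $U'$. It may therefore be small when $\|U-U'\|=2$.\vspace{2mm}

\noindent{\it Proof.} For a partition $Q$ of $\{1,\dots,d\}$ and a matrix $A$, set
\[
N_Q(A):=\bigg(\sum_{B\in Q}\big\|[A,\Pi_B]\rho^{1/2}\big\|_\HS^2\bigg)^{1/2},\qquad e(Q):=N_Q(U)^2 .
\]
Then $N_Q$ is a seminorm. With $\rho_Q:=\sum_{B\in Q}\Pi_B\rho\Pi_B$, the triangle inequality gives
\begin{equation}\label{semi}
N_Q(A)\le\|A\rho_Q^{1/2}\|_\HS+\|A\rho^{1/2}\|_\HS\le2\|A\|.
\end{equation}
We denote by $Q\vee R$ the common refinement of two partitions. Primes mark the objects that belong to $(\rho',U')$.

\begin{lemma}\label{l:e}
{\rm(a)} $\sum_{B\in Q}|p(B)-q(B)|\le2\sqrt{e(Q)}$.

{\rm(b)} If $|U_{ij}|\le\tau$ whenever $i,j$ lie in different blocks of $R$, then $e(Q\vee R)\le e(Q)+16d\tau$.

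{\rm(c)} $|e(Q)-e'(Q)|\le4N_Q(U-U')+4\|\rho-\rho'\|_\tr$.
\end{lemma}

\noindent{\it Proof.} We have $\sqrt{p(B)}=\|U\Pi_B\rho^{1/2}\|_\HS$ and $\sqrt{q(B)}=\|\Pi_BU\rho^{1/2}\|_\HS$. Hence $\sum_B(\sqrt{p(B)}-\sqrt{q(B)})^2\le e(Q)$, and (a) follows by the Cauchy--Schwarz inequality.

For (b), put $U_0:=\sum_{D\in R}\Pi_DU\Pi_D$, so that $\|U-U_0\|\le d\tau$. Since $[U_0,\Pi_B\Pi_D]=\Pi_D[U_0,\Pi_B]$, we have $N_{Q\vee R}(U_0)=N_Q(U_0)$. By \eqref{semi}, $N_{Q\vee R}(U)\le N_Q(U)+4d\tau$. Both seminorms are at most $2$, which gives (b).

For (c), first replace $U$ by $U'$, keeping $\rho$ fixed. This changes $e(Q)$ by at most $4N_Q(U-U')$. The resulting quantity has the form $\tr(\rho E)$, where $0\le E\le4$ by \eqref{semi}. Now replace $\rho$ by $\rho'$.\quad$\square$\vspace{2mm}

To each partition we attach the matrix
\[
\pi_Q(p,q)_{ij}:=\frac{p_iq_j}{\max\{p(B),q(B)\}}\quad\text{if }i,j\in B\in Q,
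\]
with all other entries zero. Its row sums are at most $p_i$, and its column sums are at most $q_j$. Moreover,
\begin{equation}\label{lip}
\|\pi_Q(p,q)-\pi_Q(p',q')\|_1\le2\|p-p'\|_1+2\|q-q'\|_1.
\end{equation}
To see this, differentiate along the segment from $(p,q)$ to $(p',q')$. On a block $B$, the variations of the numerator and of the denominator each contribute at most $\sum_{i\in B}(|\dot p_i|+|\dot q_i|)$ to the $\ell^1$ norm of the derivative.

Put $r:=1+1/\ell$ and $\mu:=\eps/\ell$, and define the cost of a partition by
\[
c(Q):=\sum_{B\in Q}p(B)^r+\eps^{-2}e(Q).
\]
For a probability distribution $\omega$ on the finite set of all partitions, let
\[
\pi_\omega(p,q):=\sum_Q\omega_Q\pi_Q(p,q),\qquad
G(\omega):=\sum_Q\omega_Qc(Q)+\mu\|\pi_\omega(p,q)\|_r^2 .
\]
For each $(\rho,U)$, fix a minimizer $\omega$ of $G$. In the rest of this section, $\E$ denotes the average over $Q$ with law $\omega$. We set
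\[
m:=G(\omega),\quad \pi:=\pi_\omega(p,q),\quad
\sigma:=\tfrac12(\rho+\E\rho_Q),\quad \Phi:=32\ell^2\eps^{-2}m .
\]
Comparison with a point mass shows that
\begin{equation}\label{opt}
\E c(Q)\le m\le c(\widetilde Q)+\mu\quad\text{for every partition }\widetilde Q.
\end{equation}
The partition with one block has cost $1$. Thus $0\le m\le2$, and $\Phi$ has the required range.

\begin{lemma}\label{l:stab}
We have $m-m'+26\eps^{-2}\Delta\ge0$ and
\[
\|\pi-\pi'\|_1\le8\Delta+\big[32\ell^2\eps^{-1}(m-m'+26\eps^{-2}\Delta)\big]^{1/2}.
\]
\end{lemma}

\noindent{\it Proof.} Clearly, $\|p-p'\|_1\le\Delta$. Since $\rho\le2\sigma$,
\[
\|q-q'\|_1\le\|\rho-\rho'\|_\tr+2\|(U-U')\rho^{1/2}\|_\HS\le3\Delta.
\]
By \eqref{lip}, the matrix $x:=\pi_\omega(p',q')$ satisfies $\|x-\pi\|_1\le8\Delta$. By \eqref{semi} and the Cauchy--Schwarz inequality, $\E N_Q(A)\le2\|A\sigma^{1/2}\|_\HS$. Hence Lemma~\ref{l:e}(c) gives $\E|e(Q)-e'(Q)|\le8\Delta$. Estimating the three terms of $G'$ separately, we obtain
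\begin{equation}\label{Gup}
G'(\omega)\le m+2\Delta+8\eps^{-2}\Delta+16\mu\Delta\le m+26\eps^{-2}\Delta.
\end{equation}
On the other hand, by \eqref{bcl},
\[
m'\le G'\Big(\frac{\omega+\omega'}2\Big)\le\frac{G'(\omega)+m'}2-\frac{\mu}{4\ell}\|x-\pi'\|_r^2 .
\]
A matrix has $d^2=4^\ell$ entries, so $\|\cdot\|_1\le4\|\cdot\|_r$ by H\"older's inequality. Therefore $\|x-\pi'\|_1^2\le32\ell^2\eps^{-1}(G'(\omega)-m')$. Together with \eqref{Gup}, this proves the lemma.\quad$\square$\vspace{2mm}

Next we show that $\pi$ is almost indifferent. Put $\tau:=\eps^2\mu/(16d^2)$.

\begin{lemma}\label{l:ind}
Let $R$ be a partition such that $|U_{ij}|\le\tau$ whenever $i,j$ lie in different blocks. Then $\sum_{D\in R}\sum_{i,j\in D}\pi_{ij}\ge1-16\eps$.
\end{lemma}

\noindent{\it Proof.} Since $m\le2$, we have $\E e(Q)\le2\eps^2$. By Lemma~\ref{l:e}(b),
\begin{equation}\label{eQR}
e(Q\vee R)\le e(Q)+\eps^2\mu,\qquad \E e(Q\vee R)\le3\eps^2.
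\end{equation}
Averaging \eqref{opt} over $\widetilde Q=Q\vee R$ and using \eqref{eQR}, we get
\begin{equation}\label{gain}
\E\sum_{B\in Q}\bigg(p(B)^r-\sum_{D\in R}p(B\cap D)^r\bigg)\le2\mu .
\end{equation}
For a block $B$ with $p(B)>0$, put $\theta_D:=p(B\cap D)/p(B)$. By concavity, $1-\theta^{1/\ell}\ge(1-\theta)/\ell$ on $[0,1]$. So the term of \eqref{gain} corresponding to $B$ is at least $\ell^{-1}p(B)^r(1-\sum_D\theta_D^2)$. If $p(B)\ge d^{-2}$, then $p(B)^r\ge p(B)/4$. The remaining blocks have total mass at most $1/d$. Consequently,
\[
\gamma(Q):=1-\sum_{B\in Q}\sum_{D\in R}\frac{p(B\cap D)^2}{p(B)}
\]
satisfies $\E\gamma(Q)\le8\ell\mu+1/d\le9\eps$.

The mass of $\pi_Q(p,q)$ inside the blocks of $R$ equals
\[
\sum_{B\in Q}\sum_{D\in R}\frac{p(B\cap D)\,q(B\cap D)}{\max\{p(B),q(B)\}}.
\]
If $q$ is replaced by $p$, this becomes $1-\gamma(Q)$. Apply \eqref{lip} with the blocks of $Q\vee R$ in the role of points, and then Lemma~\ref{l:e}(a). The mass is thus at least $1-\gamma(Q)-4\sqrt{e(Q\vee R)}$. By \eqref{eQR}, its average is at least $1-9\eps-4\sqrt3\,\eps\ge1-16\eps$.\quad$\square$\vspace{2mm}

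We now correct $\pi$ so that the marginal conditions and (I) hold exactly. For $0<s\le\tau$, join $i$ and $j$ if $\max\{|U_{ij}|,|U_{ji}|\}>s$, and let $R_s$ be the partition into connected components. Split $F(\rho,U)=F^{\rm in}+F^{\rm out}$ into the entries inside and outside the blocks of $R_s$. By \eqref{flow}, $\|F^{\rm out}\|_1\le d^2\tau\le\eps$. Let $a$ and $b$ be the row and column sums of $F^{\rm in}$. Then $a\le p$, $b\le q$, and $a(D)=b(D)$ for $D\in R_s$. Define
\[
X_{ij}:=\pi_{ij}\,\frac{a_i}{p_i}\,\frac{b_j}{q_j}\quad\text{if }i,j\in D\in R_s,
\]
with all other entries zero. The row and column sums of $X$ have the form $a-\hat a$ and $b-\hat b$, where $\hat a,\hat b\ge0$ and $\hat a(D)=\hat b(D)$. Put $Y_{ij}:=\hat a_i\hat b_j/\hat a(D)$ for $i,j\in D\in R_s$, again with all other entries zero, and set
\[
P_s:=F^{\rm out}+X+Y,\qquad P(\rho,U):=\frac1\tau\int_0^\tau P_s\,ds .
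\]

Each $P_s$ is a coupling of $p$ and $q$. If $U$ commutes with $\Pi_B$, then $B$ is a union of blocks of $R_s$. Together with \eqref{flow}, this proves (I).

By Lemma~\ref{l:ind} and the bounds on the row and column sums of $\pi$,
\[
\|X\|_1\ge1-16\eps-\|p-a\|_1-\|q-b\|_1\ge1-18\eps .
\]
Both $\pi$ and $P_s$ dominate $X$ entrywise and have mass at most $1$. Hence $\|P-\pi\|_1\le36\eps$. Inequality \eqref{main} now follows from Lemma~\ref{l:stab} and the estimate $\sqrt t\le\eps+t/\eps$.

It remains to check (R). Lemma~\ref{l:stab}, applied in both directions, shows that
\[
|m-m'|\le26\eps^{-2}\big(\|\rho-\rho'\|_\tr+\|U-U'\|\big).
\]
As $\eps\ge1/d$, the same lemma shows that $\pi$ is H\"older continuous in $(\rho,U)$ with exponent $1/2$ and a constant polynomial in $d$. For a fixed partition, $P_s$ is obtained from $p,q,\pi,F$ by linear operations and three entrywise applications of the map $(x,y,z)\mapsto xy/z$ on the convex cone $0\le x,y\le z$. On this cone the partial derivatives of the map are bounded by $1$. So $P_s$ is Lipschitz in $p,q,\pi,F$, with a constant polynomial in $d$. Finally, if the entries of $U$ move by at most $\delta$, then $R_s$ changes only for $s$ in a set of measure at most $d^2\delta$. Since $1/\tau\le16d^6$ and $F$ satisfies (R), so does $P$, uniformly in $\eps(\cdot)$.\quad$\square$

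\section{Oracle lower bounds}\label{s:lower}

We identify an oracle with a function $f:\{0,1\}^*\to\{0,1\}$, and also with the set where this function equals $1$. A {\it call} is a list of quantum circuits $U_1,\dots,U_k$ on $\ell$ qubits, which we refer to as {\it steps}. A step may contain many gates, including (controlled) query gates $|y,z\rangle\mapsto|y,z\oplus f(y)\rangle$. Let $\rho_t$ be the density matrix of $U_t\dotsm U_1|0\rangle$. The answer to the call is a sample $(v_0,\dots,v_k)$ of the Markov chain in which $(v_{t-1},v_t)$ has law $P(\rho_{t-1},U_t)$. We denote the law of the answer by $\Omega_f$.

A language belongs to $\DQP^f$ if there is a deterministic polynomial-time machine which makes one call and, under every theory satisfying (I) and (R), decides all sufficiently long inputs with probability at least $2/3$ \cite{Aar}. We also allow the machine to query $f$ classically.

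More generally, an {\it adaptive machine} is randomized and may make any number of calls and classical queries, each depending on the earlier answers. We say that it has {\it cost at most $T$} if each call uses at most $T$ qubits and the total number of steps, query gates, and classical queries is at most $T$. Its acceptance probability is denoted by $\acc(f)$.

We use the theory of Theorem~\ref{t:stable}. Fix $n\le T$ and $\delta\in(0,1]$. Let $\eps_+$ and $\eps_-$ be the largest and the smallest value of $\eps(2^\ell)$ for $n\le\ell\le T$, and put
\begin{equation}\label{kappa}
\kappa:=73\eps_++5040\,T^3\eps_-^{-4}\sqrt\delta .
\end{equation}
In the next lemma and theorem, all oracles agree on the strings of length less than $n$.

\begin{lemma}\label{l:call}
Fix a call with $k$ steps, at most $T$ qubits, and at most $T$ query gates. There are functions $\Psi(f)\in[0,64kT^2\eps_-^{-2}]$ and $\mathcal E(f,g)\ge0$ such that
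\begin{equation}\label{call}
\TV(\Omega_f,\Omega_g)\le\Psi(f)-\Psi(g)+\mathcal E(f,g).
\end{equation}
If $f$ is fixed, $g$ is random, and $\Pr[g(y)\ne f(y)]\le\delta$ for every $y$, then $\E\,\mathcal E(f,g)\le k\kappa$.
\end{lemma}

\noindent{\it Proof.} If the call has fewer than $n$ qubits, then $\Omega_f=\Omega_g$, and we take $\Psi=\mathcal E=0$. Otherwise, let $P_t^f$ be the law of $(v_{t-1},v_t)$ under $\Omega_f$. As in \cite{ABFL}, couple the two chains optimally at each step. The probability that they first separate at time $t$ is at most $\TV(P_t^f,P_t^g)$ plus the total variation distance between the two laws of $v_{t-1}$. Therefore,
\[
\TV(\Omega_f,\Omega_g)\le\sum_{t=1}^k\|P_t^f-P_t^g\|_1 .
\]
Apply \eqref{main} to each term. This gives \eqref{call}, with $\Psi(f):=\sum_t\Phi(\rho^f_{t-1},U_t^f)$ and with $\mathcal E$ the sum over $t$ of the last two terms of \eqref{main}.

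It remains to show that $\E\Delta\le6T\sqrt\delta$ at each step. This is the hybrid argument \cite{BBBV}. Let $V$ be a circuit with at most $T$ query gates, and let $\xi$ be a density matrix that does not depend on $g$. Write $V^f-V^g$ as a telescoping sum, in each term of which one query gate is replaced by the difference of its two versions, the earlier gates use $f$, and the later gates use $g$. Multiplied by $\xi^{1/2}$, such a term has squared Hilbert--Schmidt norm at most $4\sum_{y:f(y)\ne g(y)}w_y$. Here $w$ is the distribution of the queried string, which does not depend on $g$. Hence
\[
\E\|(V^f-V^g)\xi^{1/2}\|_\HS\le2T\sqrt\delta .
\]
Taking $V=U_t$ and $\xi=\sigma(\rho_{t-1}^f,U_t^f)$ bounds the second term of $\Delta$. Taking $V=U_{t-1}\dotsm U_1$ and $\xi=|0\rangle\langle0|$ gives $\E\|\rho^f_{t-1}-\rho^g_{t-1}\|_\tr\le4T\sqrt\delta$.\quad$\square$

\begin{theorem}\label{t:adv}
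Let $(f,g)$ be a random pair of oracles, taking finitely many values, such that for every string $y$, almost surely,
\[
\Pr[f(y)\ne g(y)\mid f]\le\delta,\qquad\Pr[f(y)\ne g(y)\mid g]\le\delta .
\]
Then every adaptive machine of cost at most $T$ satisfies $\E|\acc(f)-\acc(g)|\le T\kappa$.
\end{theorem}

\noindent{\it Proof.} By convexity, we may fix the random bits of the machine. For a sequence $h$ of answers after which the machine makes another request, let $D_h(f,g)$ be the total variation distance between the two laws of the next answer. If the request is a call, let $k_h$ be its number of steps, and take $\mathcal E_h$ from Lemma~\ref{l:call}. If it is a classical query $y$, let $k_h:=1$, and let $\mathcal E_h$ be the indicator of $f(y)\ne g(y)$. When we add \eqref{call} for $(f,g)$ and for $(g,f)$, the potential cancels. So in both cases
\[
2D_h(f,g)\le\mathcal E_h(f,g)+\mathcal E_h(g,f).
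\]

Couple the two runs optimally, answer by answer, until they first differ. Let $w_h(f)$ be the probability that the run with oracle $f$ begins with $h$. Both runs begin with $h$ with probability at most $\min\{w_h(f),w_h(g)\}$. Thus
\[
2|\acc(f)-\acc(g)|\le\sum_hw_h(f)\,\mathcal E_h(f,g)+\sum_hw_h(g)\,\mathcal E_h(g,f).
\]
By Lemma~\ref{l:call} and the inequality $\delta\le\kappa$, the conditional expectation of the first sum given $f$ is at most $\kappa\sum_hw_h(f)k_h\le T\kappa$. The second sum is treated in the same way, by conditioning on $g$.\quad$\square$

\begin{corollary}\label{c:parity}
An adaptive machine that computes the parity of $N=2^n$ oracle bits with probability at least $2/3$ under every theory satisfying {\rm(I)} and {\rm(R)} has cost $\Omega(N^{1/16})$.
\end{corollary}

\noindent{\it Proof.} Let $f$ be uniformly random on $\{0,1\}^n$, and obtain $g$ by flipping one uniformly chosen value. Then $\delta=1/N$, and the acceptance probabilities differ by at least $1/3$. We may assume $n\le T\le N/500$. Choose $\eps(d):=\max\{1/d,1/(500T)\}$. Theorem~\ref{t:adv} gives $1/3\le73/500+O(T^8N^{-1/2})$.\quad$\square$\vspace{2mm}

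For the separations, one theory suffices for all machines. Let $P_*$ be the theory of Theorem~\ref{t:stable} with
\[
\eps(d):=\max\{1/d,\ \ell^{-\log_2\ell}\}.
\]
If $n\ge16$, then $\eps_+=n^{-\log_2n}$ and $\eps_-=T^{-\log_2T}$. So, if $T$ is polynomial in $n$ and $\delta\le2^{1-n}$, we have
\begin{equation}\label{small}
T\kappa\to0,\qquad 2^{-n}T^3\eps_-^{-2}\to0\qquad(n\to\infty).
\end{equation}
Let $\DQP_*^A$ be the class of languages decided with bounded error by polynomial-time adaptive machines with oracle $A$ under $P_*$. Finitely many inputs can be stored in a table, so $\DQP^A\subseteq\DQP_*^A$. Errors can be reduced by repetition, so $\DQP_*^A$ is closed under polynomial-time Turing reductions.

\begin{theorem}\label{t:sep}
{\rm(i)} For a random oracle $A$, with probability one, neither $\oplus\mathsf P^A$ nor $\mathsf{PP}^A$ is contained in $\DQP_*^A$.

{\rm(ii)} There is an oracle $A$ such that $(\Sigma_2^{\mathsf P})^A\not\subseteq\DQP_*^A$.

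{\rm(iii)} There is an oracle $A$ such that $\mathsf P^{\mathsf{NP}^A}\not\subseteq\DQP^A$.
\end{theorem}

\noindent{\it Proof.} We equip all machines with polynomial clocks.

(i) As in \cite{BG}, consider the language of all $1^n$ such that $|A\cap\{0,1\}^n|$ is odd. It belongs to $\oplus\mathsf P^A$. Fix a machine, and let $\mathcal G$ be the event that it decides this language. Fix $A$ outside $\{0,1\}^n$, and choose $f,g$ as in Corollary~\ref{c:parity}. By Theorem~\ref{t:adv}, the probability that the machine has error at most $1/3$ on $1^n$ for both oracles is at most $3T\kappa$. As $f$ and $g$ have the same law, the corresponding probability for $f$ alone is at most $(1+3T\kappa)/2$. By \eqref{small}, this is less than $3/4$ for large $n$. Hence the conditional probability of $\mathcal G$, given any finite set of bits of $A$, is at most $3/4$. By L\'evy's zero--one law, $\Pr[\mathcal G]=0$. There are countably many machines, so the statement about $\oplus\mathsf P$ follows. It implies the statement about $\mathsf{PP}$, because $\oplus\mathsf P^A\subseteq\mathsf P^{\mathsf{PP}^A}$.

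For (ii) and (iii), we use the usual diagonalization \cite{BGS}. It suffices to show that, for each machine, each sufficiently large $n$, and any fixed values of $A$ outside $\{0,1\}^{2n}$, some choice of $A\cap\{0,1\}^{2n}$ makes the machine fail on $1^n$. We write strings of length $2n$ as $uv$ with $u,v\in\{0,1\}^n$.

(ii) Consider the language of all $1^n$ for which there is $u$ such that $uv\notin A$ for all $v$. Let $f$ contain, for each $u$, one string $uv_u$, where the $v_u$ are independent and uniform. Obtain $g$ by deleting $uv_u$ for one uniformly chosen $u$. Given $f$, this $u$ is uniform. Given $g$, the missing $v_u$ is uniform. So Theorem~\ref{t:adv} applies with $\delta=2^{-n}$. By \eqref{small}, some pair satisfies $|\acc(f)-\acc(g)|<1/3$, although the correct answers differ.

(iii) Regard $u$ as an integer. Consider the language of all $1^n$ such that $A$ contains a string $uv$ and the largest such $u$ is odd. By binary search, it belongs to $\mathsf P^{\mathsf{NP}^A}$. Fix a $\DQP$ machine, and run it under $P_*$. Let $f_0$ contain no string of length $2n$, and let $S$ be the set of strings that the machine queries before its call when the oracle is $f_0$. For $u=1,\dots,K$, where $K:=2^n-1$, choose $v_u$ independently and uniformly subject to $uv_u\notin S$, and put $f_u:=f_{u-1}\cup\{uv_u\}$.

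The machine makes the same call for all $f_u$. Given $f_{u-1}$, each string is added with probability at most $\delta:=2^{1-n}$. In particular, the later classical queries of the run with $f_{u-1}$ meet $uv_u$ with probability at most $T\delta$. By Lemma~\ref{l:call},
\[
\E|\acc(f_{u-1})-\acc(f_u)|\le\E\Psi(f_{u-1})-\E\Psi(f_u)+T\kappa+T\delta .
\]
The average of the right-hand side over $u$ is at most $64T^3\eps_-^{-2}/K+2T\kappa$, which tends to zero by \eqref{small}. The correct answer alternates with $u$, so the machine fails on some $f_u$.\quad$\square$

\section{Non-collapsing measurements}\label{s:pdqp}

A $\PDQP$ machine \cite{ABFL} submits a sequence of circuits, each followed by an ordinary measurement of some of the qubits. After each measurement, it receives a fresh sample from the Born distribution of the current pure state, and this sample does not disturb the state. We will reproduce these samples under an arbitrary theory satisfying (I). The class $\DQP$ does not depend on the finite universal gate set \cite{Aar}, so we may assume that the set contains the Hadamard, NOT, CNOT, and Toffoli gates, and is closed under inverses.

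By (I), a step does not change the hidden value of a qubit that it leaves alone or uses only as a control. Also, a step consisting of a Hadamard gate on a fresh qubit produces a fair coin, independent of the past. Indeed, from $(v,0)$ the hidden variable can only pass to $(v,0)$ or $(v,1)$, and the column sums force equal probabilities.

Let $X$ and $Z$ be disjoint registers, and let $p(\cdot\mid z)$ be the Born distribution of $X$ given $Z=z$. We say that a sequence of steps {\it $\eta$-resamples $X$ given $Z$} if, for every pure state, the following holds. The steps preserve the hidden value $z$ of $Z$, they restore the state up to unentangled ancillas, and
\[
\E\,\TV\big(\operatorname{Law}(\text{final value of }X\mid\text{earlier history}),\ p(\cdot\mid z)\big)\le\eta .
\]

\begin{lemma}\label{l:small}
Let $X$ consist of $k$ qubits, and let $Z$ consist of all the other qubits in use. Then $X$ can be $\eta$-resampled given $Z$ with $\operatorname{poly}(2^k,1/\eta)$ gates.
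\end{lemma}

\noindent{\it Proof.} As in the juggling procedure of \cite{Aar}, we erase the memory of the hidden variable by bringing two amplitudes together. Put $L:=\lceil2^{k+1}\ln(2/\eta)\rceil$ and $\eta':=\eta/(4L)$. By the Solovay--Kitaev theorem, we can construct one-qubit circuits $V_0=I,V_1,\dots,V_J=I$, of total size $\operatorname{poly}(1/\eta')$, such that each unit vector $\varphi\in\mathbb C^2$ satisfies $|\langle1|V_j\varphi\rangle|^2\le\eta'$ for some $j$.

One round goes as follows. Toss fresh coins to get $w\in\{0,1\}^k$, and read the zero string as $10\dots0$. Let $\Lambda$ be a reversible classical circuit, controlled by $w$, which maps the pairs $\{x,x\oplus w\}$ to the pairs that differ only in the first bit. Perform the steps $\Lambda^{-1}V_jV_{j-1}^{-1}\Lambda$, $j=1,\dots,J$, where the $V_j$ act on that bit. Their product is the identity.

By (I), these steps preserve the pair and the values of all other qubits. Conditionally on those, the hidden variable is a two-state Markov chain whose marginals are the Born distributions of $V_j\varphi$, for some $\varphi$. At some time $j$, one state has probability at least $1-\eta'$. Let $\nu$ be the final law of the chain started from that state at time $j$. The final law given the initial value is, on average, within $\eta'$ of $\nu$, and so is the unconditional final law. Hence, up to an average error $2\eta'$, the round chooses $w$ and redraws $x$ from $p(\cdot\mid z)$ conditioned on $\{x,x\oplus w\}$.

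Each round starts from the Born distribution. So $L$ rounds can be coupled with $L$ steps of this ideal chain, with failure probability at most $2L\eta'=\eta/2$. The ideal chain preserves $p(\cdot\mid z)$. From any value, it moves to a fixed most likely value with probability at least $2^{-k-1}$. After $L$ steps, it is therefore within $(1-2^{-k-1})^L\le\eta/2$ of $p(\cdot\mid z)$.\quad$\square$

\begin{lemma}\label{l:large}
For any disjoint registers $X$ and $Z$ of an $\ell$-qubit system, $X$ can be $\eta$-resampled given $Z$ with $\operatorname{poly}(\ell,1/\eta)$ gates.
\end{lemma}

\noindent{\it Proof.} We may assume that $X$ is one qubit. In the general case, we resample the qubits of $X$ in turn with error $\eta/\ell$, adding each of them to $Z$ once it has been resampled.

Let $Y$ consist of the remaining $s$ qubits of the system. We first make the value of $Y$ nearly independent of $X$ given $Z$, by a simple form of decoupling, cf.\ \cite{HHWY}. Append a register $W$ in the uniform superposition of $K$ values, where $K$ is the least power of two with $K\ge8/\eta^2$. Toss coins for the coefficients of a polynomial $h(w,y)$ of degree at most two over $\mathbb F_2$. Its values are four-wise independent fair bits. Apply the phase $(-1)^{h(w,y)}$, and then Hadamard gates on $Y$.

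Suppose that, given $Z=z$, the normalized state of $XY$ was $\sum_x|x\rangle\varphi_x$. Given $z$ and $h$, the new Born distribution of $XY$ is
\[
p_h(x,y')=\frac1{2^sK}\sum_w\bigg|\sum_y(-1)^{h(w,y)+y\cdot y'}\varphi_x(y)\bigg|^2 .
\]
As functions of $h$, the $K$ summands are uncorrelated. Each has mean $\|\varphi_x\|^2=p(x\mid z)$ and variance at most $2p(x\mid z)^2$. Hence
\[
\E_h\sum_{x,y'}\big|p_h(x,y')-2^{-s}p(x\mid z)\big|\le\sqrt{2/K}\le\eta/2 .
\]
It follows that the Born distribution of $X$ given $(z,h,y')$ is, on average, within $\eta/2$ of $p(\cdot\mid z)$ in total variation.

Now use Lemma~\ref{l:small} to $(\eta/2)$-resample $XW$ given all the other qubits. Then undo the Hadamard gates and the phase. This restores the state and does not change the hidden values of $X$ and $Z$.\quad$\square$

\begin{theorem}\label{t:pdqp}
Relative to every oracle, $\PDQP\subseteq\DQP$.
\end{theorem}

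\noindent{\it Proof.} Take a $\PDQP$ computation with $T$ stages. By parallel repetition \cite{ABFL}, we may assume that its error is at most $1/6$. Replace the $t$-th measurement by copying the measured qubits to a fresh register $Z_t$. After this, use Lemma~\ref{l:large} to resample the work qubits together with $Z_t$, given $Z_1,\dots,Z_{t-1}$, with error $1/(6T)$. Read the hidden variable at the end of the resampling.

No later step changes the hidden value of $Z_t$. The Born distribution of $Z_t$ and the work qubits, given $Z_1,\dots,Z_{t-1}$, is exactly the conditional law, given the past, of the $t$-th measurement outcome and the $t$-th non-collapsing sample. So the values that we read have the required joint law up to total variation $1/6$. All steps form one call of polynomial size, and the total error is at most $1/3$.\quad$\square$

\end{document}
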